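\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Positive Solutions of Random Linear Systems\\ and Genetic Diversity at Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $P_n$ be the probability that, for an $n\times n$ matrix $B$ with iid entries, the systems $Bx=\one$ and $B^Ty=\one$ have unique, positive solutions. This number governs how many diverse equilibria two genes have under weak selection. Chastain, Livnat, Papadimitriou and Vazirani proved $P_n\ge 2\cdot4^{-n}$ for bounded, continuous, symmetric entries. We show that for every such law
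$$P_n\sim\sqrt{\frac{2\pi n}{\pi-1}}\;4^{-n}.$$
In fact we find the asymptotics of $P_n$ for every centered law with a finite third moment, with no assumption of continuity or symmetry. The constant depends only on the skewness. We also show that $P_n\le 1/\binom{2n}{n}$ for every $n$ and every symmetric law, which is best possible.
\end{abstract}

\section{Introduction}
Population geneticists have long asked how many alleles natural selection can hold in balance. Chastain, Livnat, Papadimitriou and Vazirani \cite{clpv} brought this question into game theory. They observed that, under weak selection, two genes play a coordination game by multiplicative updates, and they reduced the counting of its equilibria to a question about random matrices. If $B$ is $n\times n$ with iid entries, what is the probability $P_n$ that $B^{-1}$ exists and has positive row and column sums? By flipping the signs of rows and columns they proved $P_n\ge2^{-(2n-1)}$ for bounded, continuous, symmetric entries.

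The same event has a longer history in the theory of zero-sum games, where it says that the game $B$ is {\em completely mixed} \cite{kap} and has positive value. Write $Q_n$ for the probability of being completely mixed, so that $Q_n=2P_n$ for continuous symmetric entries. Faris and Maier \cite{fm} proved $Q_n\le 2^{-(n-1)}$ for Gaussian entries. Roberts \cite{rob} found exact formulas for Cauchy entries, where $Q_n=2/\binom{2n}n$. Jonasson \cite{jon} and Cosson and Massouli\'e \cite{cm} bounded the support and the value of a Gaussian game, and Zhou \cite{zhou} recently obtained their joint limit law for all symmetric entries of finite variance. These limit theorems describe a typical game, which uses about half of its strategies. Our event is exponentially rare, and to our knowledge even the order of its probability was unknown for the laws considered in \cite{clpv}.

{\em In this paper we determine this probability up to a factor $1+o(1)$.} We prove the following.
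\begin{itemize}
\item For every nondegenerate symmetric law with a finite third moment, $P_n\sim\sqrt{2\pi n/(\pi-1)}\,4^{-n}$ (Corollary \ref{sym}). This covers all iid landscapes of \cite{clpv}, and also discrete ones such as random signs.
\item Symmetry can be dropped. The constant then changes by an explicit function of the skewness, and of nothing else (Theorem \ref{main}).
\item For every law and every $n$ we have $Q_n\le2/\binom{2n}{n}$, so Roberts' example is extremal (Theorem \ref{upper}).
\item A symmetric landscape with $n$ alleles per gene has, in expectation, asymptotically $\frac{\sqrt3}{2\sqrt{\pi-1}}(9/4)^n$ equilibria (Corollary \ref{count}).
\end{itemize}

\subsection*{Why Lower Bounds Suffice}
The natural way to compute $P_n$ is to integrate, over all candidate solutions $x,y$, the density of their being the true ones. This is the Kac--Rice method, used for Gaussian games in \cite{mb}. For general entries one can hope to evaluate the density at typical $x,y$. But atypical pairs are hard to exclude when the event itself has probability about $4^{-n}$.

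We get around this with an exact identity (Section 3). It expresses the number $2$ as a sum of nonnegative terms, one of which is $\binom{2n}nQ_n$. Typical pairs give a lower bound on each term (Sections 4 and 5), and these lower bounds add up to $2$. So all of them are tight. The identity starts from the count of equilibria by their supports, which also underlies \cite{rob} and \cite{zhou}. Turning a one-sided estimate into a limit by comparing total masses is Scheff\'e's argument, and it too appears in \cite{zhou}.

\section{Background}
Let $J=\one\one^T$. Under weak selection the fitness matrix of two genes is $J+sB$ for a small $s>0$. Allele frequencies $\bar x,\bar y$ with full support are at rest when
\begin{equation}\label{rest}
B\bar x=v\one,\qquad B^T\bar y=v\one,\qquad \textstyle\sum_j\bar x_j=\sum_i\bar y_i=1,
\end{equation}
and the mean fitness is then $1+sv$. If $B$ is square and $\hat B=\left(\begin{smallmatrix}B&\one\\ \one^T&0\end{smallmatrix}\right)$ is invertible, (\ref{rest}) has a unique solution: $(\bar x,-v)$ is the last column of $\hat B^{-1}$, and $(\bar y,-v)$ is its last row. We call $B$ {\em completely mixed}, and write $B\in\cM$, if in addition $\bar x,\bar y>0$. The set $\cM$ is open. Following \cite{clpv}, a completely mixed square submatrix with $v>0$ is an {\em equilibrium}. Since its inverse maps $\one$ to $\bar x/v$, and similarly for the transpose, the equilibria are the invertible submatrices whose inverses have positive row and column sums.

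From now on $B$ is $n\times n$, its entries are independent copies of a random variable $X$, and
$$Q_n=\Pr[B\in\cM],\qquad P_n=\Pr[B\in\cM,\ v>0].$$
We write $|\cdot|$ for the Euclidean norm of a vector or of the entries of a matrix, $p_k(x)=\sum_jx_j^k$, and $\mu=\sqrt{2/\pi}$.

\subsection*{Mixed Discriminants and Concentration}
We use the following theorem of Banach \cite{ban}.

\begin{thm}\label{banach}
A symmetric multilinear form $\mathcal D$ on a real or complex Hilbert space satisfies $|\mathcal D(z_1,\dots,z_m)|\le \prod_i|z_i|\cdot\sup_{|z|=1}|\mathcal D(z,\dots,z)|$.
\end{thm}

The {\em mixed discriminant} is the symmetric multilinear form on complex $m\times m$ matrices with $\mathcal D(\Sigma,\dots,\Sigma)=\det\Sigma$. It satisfies $\mathcal D(z_1z_1^T,\dots,z_mz_m^T)=\det(z_1,\dots,z_m)^2/m!$. Since $|\det\Sigma|\le(|\Sigma|/\sqrt m)^m$, Theorem \ref{banach} gives
\begin{equation}\label{mixed}
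|\mathcal D(\Sigma_1,\dots,\Sigma_m)|\le\prod_i\frac{|\Sigma_i|}{\sqrt m}.
\end{equation}
For diagonal matrices this is the permanent inequality of \cite{cll,ckp}. Let $\sigma$ be a uniform permutation of $[n]$ and $a$ a real matrix. Then
\begin{equation}\label{perm}
\Var\sum_la_{l\sigma(l)}\le\frac{|a|^2}{n-1},\qquad
\E\exp\sum_la_{l\sigma(l)}\le\exp\Big(\frac1n\sum_{ij}a_{ij}+\frac3n|a|^2\Big),
\end{equation}
the second provided that all $|a_{ij}|\le1$. The first is due to Hoeffding \cite{hoe}. The second is the permanent inequality for $(e^{a_{ij}})$, combined with $e^{2t}\le1+2t+6t^2$ for $|t|\le1$.

Finally, a real Lipschitz function $F$ of a standard Gaussian vector satisfies the Maurey--Pisier inequality $\E e^{F-\E F}\le\E e^{\pi^2|\nabla F|^2/8}$ \cite{pis}. On the unit sphere of $\R^n$ it satisfies the Poincar\'e inequality $\Var F\le\E|\nabla F|^2/(n-1)$.

\section{Zero-Sum Games between Genes}
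The genes have a common interest, but it pays to pretend that they are adversaries, because a generic zero-sum game has exactly one solution. For a completely mixed $k\times k$ matrix, and a fresh vector $a$ of $k$ independent copies of $X$, define
$$F_x=\Pr\nolimits_a[\langle a,\bar x\rangle\le v],\qquad F_y=\Pr\nolimits_a[\langle a,\bar y\rangle\le v],\qquad \Delta=F_x-F_y.$$
Let $B_k$ be a $k\times k$ matrix of independent copies of $X$.

\begin{lem}\label{sumrule}
If $X$ has a density, then for every $n\ge1$
$$\sum_{k=1}^n\frac{(2n)!}{k!^2\,(2n-2k)!}\;\E\big[1_{\cM}(B_k)\,\Delta(B_k)^{2n-2k}\big]=2.$$
\end{lem}

\begin{proof}
Consider a random $l\times m$ zero-sum game in which the row player maximizes. By the Shapley--Snow theorem \cite{ss}, some optimal pair of strategies solves (\ref{rest}) for a square submatrix $S$ with $\hat S$ invertible. The coordinates of such solutions are nonzero rational functions of the entries, so almost surely none of them vanishes. Also $\partial v/\partial S_{ij}=\bar y_i\bar x_j$, so different submatrices give different rational functions $v$, and almost surely different values.

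It follows that exactly one square submatrix is completely mixed and passes two tests: no other row earns more than $v$ against $\bar x$, and no other column pays less than $v$ against $\bar y$. (Any such submatrix has the value of the whole game.) The tests use disjoint sets of entries, so for $l,m\ge1$
$$1=\sum_{k\ge1}\binom lk\binom mk\E\big[1_\cM(B_k)F_x^{\,l-k}(1-F_y)^{m-k}\big].$$
Multiply by $z^{l+m}/(l!\,m!)$, sum over $l,m\ge1$, and divide by $e^z$. This gives
$$e^z-2+e^{-z}=\sum_{k\ge1}\frac{z^{2k}}{k!^2}\,\E\big[1_\cM(B_k)e^{z\Delta}\big].$$
Now compare the coefficients of $z^{2n}$.
\end{proof}

\begin{thm}\label{upper}
For every law and every $n$ we have $Q_n\le2/\binom{2n}n$. If the law is symmetric then $P_n\le1/\binom{2n}n$. Both bounds are attained by the standard Cauchy law.
\end{thm}

\begin{proof}
All terms in Lemma \ref{sumrule} are nonnegative, and the term $k=n$ is $\binom{2n}nQ_n$. If $X$ has no density, add Gaussian noise and let its variance tend to zero. Since $\cM$ is open, the bound survives by Fatou's lemma. Negating $B$ negates $v$, which gives the second claim. For Cauchy entries $\langle a,\bar x\rangle$ and $\langle a,\bar y\rangle$ are both standard Cauchy, so $\Delta=0$.
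\end{proof}

\section{The Density of Equilibria}
In this section and the next we assume
\begin{equation}\label{hyp}
\E X=0,\qquad \E X^2=1,\qquad \E|X|^3<\infty,\qquad\text{and we put }\beta=\E X^3.
\end{equation}
We fix a constant $R$, write $v=w/n$, and consider $|w|\le R$ and large $n$. The constants $c,C>0$, and all asymptotic notation, may depend on the law and on $R$, and $\tO$ hides powers of $\log n$. A quantity is $O_P(1)$ if it is bounded in probability, and $o_P(1)$ if it tends to zero in probability.

Let $\phi(t)=\E e^{\ii tX}$ and $d(t)=\sqrt{1-|\phi(t)|^2}$. If $X^*$ is the difference of two independent copies of $X$, then $d(t)^2=\frac12\E|e^{\ii tX^*}-1|^2$. Hence $d$ is even and subadditive, and
$$d(t)\le\min(|t|,1),\qquad d(t)^2=t^2+O(|t|^3),\qquad|\phi|\le e^{-d^2/2},\qquad|\phi'|\le d.$$
The last bound is Cauchy--Schwarz for the covariance of $X$ and $e^{\ii tX}$. For a vector or matrix $z$ put $\|z\|_d=(\sum_jd(z_j)^2)^{1/2}$. This satisfies the triangle inequality, and $\|z\|_d\le|z|$. Such norms, and conditions like (R2) below, come from Littlewood--Offord theory \cite{tv,rv}.

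Let $S_+$ be the positive part of the unit sphere of $\R^n$. Call $x\in S_+$ {\em regular} if the following hold.
\begin{itemize}
\item[(R1)] $n^{-2}\le x_j\le n^{-1/2}\log n$ for all $j$, and $p_1(x)/\sqrt n$, $\sqrt n\,p_3(x)$, $np_4(x)$ are within $n^{-1/4}$ of $\mu$, $2\mu$, $3$ respectively.
\item[(R2)] $\|tx\|_d^2\ge c\min(t^2,n)$ for all $|t|\le n^{22}$.
\item[(R3)] There are at least $n/\log^3n$ disjoint sets of indices, each with this property: every $b\in[0,n^{-1/2}\log n]$ is within $n^{-21}$ of a sum $\sum c_jx_j$ over the set, with integers $c_j$ and $\sum|c_j|\le\log^4n$.
\end{itemize}

\begin{lem}
For a suitable $c$, a uniform $x\in S_+$ is regular with probability $1-o(1)$.
\end{lem}

\begin{proof}
Write $x=\gamma/|\gamma|$, where the $\gamma_j$ are iid absolute values of standard normals. With probability $1-o(1)$ we have $\sqrt n/2\le|\gamma|\le2\sqrt n$, and (R1) holds by union bounds and Chebyshev's inequality.

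For $|t|\le c_0\sqrt n$ with $c_0$ small, $\|tx\|_d^2\ge t^2-C|t|^3p_3(x)\ge t^2/2$. For $u\ge c_0/2$ we have $\E d(u\gamma_j)^2=\E(1-e^{-(uX^*)^2/2})\ge c_1>0$. Hoeffding's tail bound then gives $\|u\gamma\|_d^2\ge c_1n/2$ at all points of a grid of mesh $1/n$ in $[c_0/2,n^{22}]$. This function of $u$ is $4n$-Lipschitz, so (R2) follows.

Property (R3) is a form of Lueker's theorem on random subset sums \cite{lue}, and here is a direct proof. Cut the indices into blocks of size $\lceil\log^2n\rceil$. With constant probability the first entry $\gamma_0$ of a block lies in $[1,2]$. The law of each other entry is then a mixture, in which the uniform law on $[0,\gamma_0]$ has weight bounded below. So with probability $1-o(1)$ some $\ell\ge c\log^2n$ entries come from this component.

Their $2^\ell-1$ nonempty subset sums are uniform and pairwise independent modulo $\gamma_0$. By Chebyshev's inequality they meet each of $2n^{21}$ equal arcs, except with probability $4n^{42}/(2^\ell-1)$. When they do, every number in $[0,2\log n]$ is within $n^{-21}$ of a subset sum plus an integer multiple of $\gamma_0$ of size $O(\log^2n)$. The blocks are independent, so with probability $1-o(1)$ a constant fraction of them succeed. Dividing by $|\gamma|$ gives (R3).
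\end{proof}

\subsection*{A Fourier Integral}
Let $\epsilon=n^{-20}$ and $\tilde B=B+\epsilon G$, where $G$ is an independent standard Gaussian matrix. Let $f$ be the density of $\tilde B$. For $x,y\in S_+$ define
$$T=\{\xi x^T+y\eta^T:\xi,\eta\in\R^n\},\qquad T^\perp=\{N:Nx=0,\ N^Ty=0\},$$
so that $\dim T=2n-1$. With $G'$ another standard Gaussian matrix, and $\delta\in\{0,1/n\}$, let
$$W_\delta(M)=\E_{G'}\det\begin{pmatrix}M+\delta G'&y\\x^T&0\end{pmatrix}^2,\qquad h_\delta(x,y,v)=\int_{T^\perp}W_\delta(N)f(N+vJ)\,dN.$$
By row and column operations, the determinant is unchanged when a real or complex multiple of an element of $T$ is added to $M$. Let $\lambda_1\ge\dots\ge\lambda_{n-1}$ be the singular values of $N\in T^\perp$ on $x^\perp$. Expanding the determinant in singular bases gives $W_0(N)=\prod_i\lambda_i^2$ and $W_\delta(N)\ge W_0(N)+\delta^2\prod_{i\le n-2}\lambda_i^2$. Consequently
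\begin{equation}\label{sing}
2W_0(N)-W_{1/n}(N)\le W_0(N)\,1[\lambda_{n-1}\ge1/n]\le W_0(N).
\end{equation}

\begin{lem}\label{kr}
The matrices in $\cM$ are exactly those of the form $N+vJ$, where $N$ has rank $n-1$ and has right and left null vectors $x,y\in S_+$. This representation is unique. In the coordinates $(x,y,v,N)$, with surface measure on $S_+$, the law of $\tilde B$ restricted to $\cM$ has density $p_1(x)p_1(y)W_0(N)f(N+vJ)$. Moreover
\begin{equation}\label{fourier}
h_\delta=(2\pi)^{1-2n}\int_T\Psi(\Theta)\,e^{-\ii v\langle J,\Theta\rangle-\epsilon^2|\Theta|^2/2}\,d\Theta,
\end{equation}
where $\Psi(\Theta)=\E\big[W_{\delta'}(B-vJ)e^{\ii\langle B,\Theta\rangle}\big]$ and $\delta'^2=\delta^2+\epsilon^2$.
\end{lem}

\begin{proof}
Let $M\in\cM$ and $N=M-vJ$. Then $\bar x$ and $\bar y$ are null vectors of $N$. If $Nz=0$, then $(z-\langle\one,z\rangle\bar x,0)$ is in the kernel of $\hat M$, so $N$ has rank $n-1$. Conversely, let $M=N+vJ$ be as in the statement, and suppose $Mz+t\one=0$ and $\langle\one,z\rangle=0$. Multiplying by $y^T$ gives $t=0$. So $z$ is a multiple of $x$, and hence zero. Thus $M\in\cM$, with $\bar x=x/p_1(x)$ and $\bar y=y/p_1(y)$.

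To find the Jacobian, split the space of matrices into $T^\perp$, $y^\perp\otimes x$, $y\otimes x^\perp$ and $\R\,yx^T$. Moving $N$ within $T^\perp$ is an isometry onto the first summand. Moving $x$ forces $(dN)x=-N\,dx$ and $y^TdN=0$. Modulo $T^\perp$ this maps onto the second summand, with determinant $\pm\prod\lambda_i$. Likewise $y$ maps onto the third. Only $dv$ has a component along $yx^T$, namely $p_1(x)p_1(y)\,dv$. The differential is thus block triangular, with determinant $\pm p_1(x)p_1(y)\prod\lambda_i^2$.

Finally, the projections of $G$ on $T$ and $T^\perp$ are independent. So $h_\delta=\E[W_{\delta'}(B-vJ)\,g]$, where $g$ is the density of $\epsilon$ times a standard Gaussian of $T$, evaluated at the projection of $B-vJ$. Writing $g$ as a Fourier integral gives (\ref{fourier}).
\end{proof}

We evaluate (\ref{fourier}) by splitting $T$ into a central box and its complement, as in the enumeration of graphs by degree sequence \cite{mw}. Write $\Theta=(\theta_{ij})$, and let
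$$\rho=n^{-0.1},\qquad\Omega=\{\Theta\in T:\max|\theta_{ij}|\le\rho\}.$$
The next three lemmas dispose of the complement. Throughout, $x$ and $y$ are regular.

\begin{lem}\label{global}
$|\Psi(\Theta)|\le C(n+1)!\,\exp\big(-(\frac12-\frac C{\sqrt n})\|\Theta\|_d^2\big)$ for all $\Theta\in T$.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_{n+1}$ be the rows of the bordered matrix in $W_{\delta'}(B-vJ)$. They are independent. Hence $\Psi=(n+1)!\,\mathcal D(\Sigma_1,\dots,\Sigma_{n+1})$, where $\Sigma_i=\E[z_iz_i^T\exp(\ii\sum_jB_{ij}\theta_{ij})]$ for $i\le n$, and $\Sigma_{n+1}=z_{n+1}z_{n+1}^T$ has norm one.

Fix $i\le n$, and put $d_j=d(\theta_{ij})$ and $D_i=\sum_jd_j^2$. Each entry of $\Sigma_i$ is a product over the coordinates of $z_i$. The squared modulus of the factor from coordinate $j\le n$ is at most $e^{-d_j^2}$, $2d_j^2+2v^2$ or $(1+v^2+\delta'^2)^2$, according as that coordinate occurs zero, one or two times. The last coordinate is $y_i\le1$. Using $e^{d_j^2}\le1+2d_j^2\le3$, we get
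\begin{align*}
|\Sigma_i|^2&\le e^{-D_i}\Big[(1+O(n^{-2}))(n+2D_i)+(6D_i+6nv^2+1)^2\Big]\\
&\le(n+C)\,e^{-D_i}\,(1+CD_i/\sqrt n)^2.
\end{align*}
Now apply (\ref{mixed}).
\end{proof}

If $X$ is discrete, $d$ can be tiny far from the origin. We must show that $T$ has no unexpected points at which $\|\Theta\|_d$ is small.

\begin{lem}\label{struct}
Let $\Theta\in T$ satisfy $|\Theta|\le n^{21}$ and $\|\Theta\|_d^2\le n\log^2n$. Then $\Theta=\xi x^T+y\eta^T$ with $|\xi|,|\eta|\le n^{22}$ and
$$\sum_i\min(\xi_i^2,n)+\sum_j\min(\eta_j^2,n)=\tO(n).$$
\end{lem}

\begin{proof}
Start from a representation with $|\xi|,|\eta|\le|\Theta|$. Row $i$ of $\Theta$ is $\xi_ix+y_i\eta$, and $D_i$ is its squared $d$-norm. Among the sets given by (R3) for $y$, one has $\sum D_i\le\log^5n$. Let $b_0=n^{-1/2}\log n$. For $b\in[0,b_0]$, approximate $b$ by $\sum c_iy_i$ over this set and put $a(b)=\sum c_i\xi_i$, taking $a(0)=0$. Then $|a(b)|=\tO(n^{21})$, and by the triangle inequality
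$$\|a(b)x+b\eta\|_d=\tO(1).$$

If $2b=b'+b''$, it follows that $\|(2a(b)-a(b')-a(b''))x\|_d=\tO(1)$. By (R2), $2a(b)-a(b')-a(b'')=\tO(1)$. We now use Hyers' doubling argument \cite{hy}. Let $\alpha=a(b_0)/b_0$ and $a^*(b)=a(b)-\alpha b$, which is bounded and vanishes at $0$ and $b_0$. Every $b$ is the midpoint of one of these two endpoints and some point of $[0,b_0]$. So $2\sup|a^*|\le\sup|a^*|+\tO(1)$, that is, $a^*=\tO(1)$.

Replace $(\xi,\eta)$ by $(\xi-\alpha y,\eta+\alpha x)$. This leaves $\Theta$ unchanged, both norms are at most $n^{22}$, and now $\|b\eta\|_d=\tO(1)$ for all $b\in[0,b_0]$. By (R2) for $y$,
$$c\sum_j\min(\eta_j^2,n)\le\sum_j\|\eta_jy\|_d^2=\sum_i\|y_i\eta\|_d^2=\tO(n).$$
By (R2) for $x$, $c\min(\xi_i^2,n)\le\|\xi_ix\|_d^2\le2D_i+\tO(1)$. Summing over $i$ finishes the proof.
\end{proof}

\begin{lem}\label{far}
$\int_{T\setminus\Omega}|\Psi(\Theta)|\,e^{-\epsilon^2|\Theta|^2/2}d\Theta\le C(n+1)!\,(2\pi)^ne^{-n^{0.7}}$.
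\end{lem}

\begin{proof}
We use Lemma \ref{global}. The region $|\Theta|>n^{21}$ contributes $(n+1)!\,e^{-n^2/4+O(n\log n)}$. The region $\|\Theta\|_d^2>n\log^2n$ contributes at most $(n+1)!\,e^{-(n\log^2n)/3+O(n\log n)}$.

For any other $\Theta\notin\Omega$, take $\xi,\eta$ from Lemma \ref{struct}. Let $I=\{i:|\xi_i|>n^{0.1}\}$ and $K=\{j:|\eta_j|>n^{0.1}\}$, so that $\ell=|I|+|K|=\tO(n^{0.8})$. Setting these coordinates to zero gives vectors $\xi',\eta'$ of squared norm $\tO(n)$. Put $\Theta'=\xi'x^T+y\eta'^T$.

On the block $I^c\times K^c$ the matrices $\Theta$ and $\Theta'$ agree, and their entries are $\tO(n^{-0.4})$. The squares of the other entries of $\Theta'$ sum to $\tO(\ell)$. Since $d(t)^2=t^2+O(|t|^3)$, this block contributes at least $|\Theta'|^2-\tO(\ell+n^{0.6})$ to $\|\Theta\|_d^2$. For $i\in I$, (R1) and (R2) give
$$\sum_{j\notin K}d(\theta_{ij})^2\ge\tfrac12\Big(\|\xi_ix\|_d^2-\ell\min\big(\xi_i^2\tfrac{\log^2n}n,1\big)\Big)-y_i^2|\eta'|^2\ge\tfrac c4\min(\xi_i^2,n),$$
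and similarly for the columns in $K$. Each of these contributions is at least $cn^{0.2}/4$. Because $\Theta\notin\Omega$, some coordinate of $\xi$ or $\eta$ is at least $n^{0.4}/(2\log n)$ in size, so one contribution exceeds $n^{0.79}$. Altogether,
$$\big(\tfrac12-\tfrac C{\sqrt n}\big)\|\Theta\|_d^2\ge\tfrac12|\Theta'|^2+\ell n^{0.1}+n^{0.7}.$$

Now $|\Theta'|$ is at least the distance from $\Theta$ to the span of the matrices $e_ix^T$ $(i\in I)$ and $ye_j^T$ $(j\in K)$, which has dimension at most $\ell$. Integrate separately along this span and along its complement. Each pair $(I,K)$ then contributes at most $C(n+1)!\,(2\pi)^n(2n^{21})^\ell e^{-\ell n^{0.1}-n^{0.7}}$. There are at most $(2n)^\ell$ pairs for each $\ell$, and we sum over $\ell$.
\end{proof}

\subsection*{The Central Box}
Let $\Theta$ now be a standard Gaussian of $T$, and let $\sigma$ be an independent uniform permutation. We can write
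$$\theta_{ij}=\xi_ix_j+y_i\eta_j-\zeta y_ix_j,\qquad\zeta=\langle\eta,x\rangle,$$
with $\xi,\eta$ independent standard Gaussian vectors. Each $\theta_{ij}$ has variance at most $x_j^2+y_i^2$, so $\Pr[\Omega]\to1$. Put $Z=\sum_{ij}\min(\theta_{ij}^4,\theta_{ij}^2)$. By (R1),
$$Z\le C\Big(\zeta^2+\sum_i\min(\xi_i^4/n,\xi_i^2)+\sum_j\min(\eta_j^4/n,\eta_j^2)\Big).$$
For small $c$ we have $\E e^{c\min(\xi_i^4/n,\xi_i^2)}=1+O(1/n)$. So by H\"older's inequality, for a small $c$ and for every fixed $\kappa$,
\begin{equation}\label{expmom}
\E e^{cZ}=O(1),\qquad\E e^{\kappa|\Theta|^2/n}=O(1).
\end{equation}

Fix a smooth $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and define
$$r(t)=\chi(t/\rho)\big(\log\phi(t)+t^2/2+\ii\beta t^3/6\big).$$
By Taylor's theorem $|r^{(k)}(t)|\le o(1)|t|^{3-k}$ for $0\le k\le3$, uniformly in $t$. Everything that the first three moments of $X$ do not determine will enter through
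$$Y=\sum_{ij}r(\theta_{ij})-\sum_lr''(\theta_{l\sigma(l)}).$$
The two sums need not be small, but they cancel. This is the source of universality.

\begin{lem}\label{cancel}
There is a set $\cG$ of pairs of regular vectors, of uniform probability $1-o(1)$ in $S_+\times S_+$, such that for every fixed $\kappa>0$ we have $\E e^{\kappa|Y|}\to1$ uniformly on $\cG$.
\end{lem}

\begin{proof}
Let $\psi=r-r''/n$, $Y_1=\sum_{ij}\psi(\theta_{ij})$ and $Y_2=Y-Y_1$. We treat real and imaginary parts separately. By (\ref{perm}) and (\ref{expmom}), $\E e^{\pm\kappa Y_2}\le\E e^{o(1)|\Theta|^2/n}\to1$. Next, $|\nabla Y_1|^2\le\sum|\psi'(\theta_{ij})|^2\le o(1)(1+Z)$. So the Maurey--Pisier inequality gives $\E e^{\pm\kappa(Y_1-\E Y_1)}\le1+o(1)$. Thus $Y_2$ and $Y_1-\E Y_1$ tend to zero in probability, with all exponential moments bounded, uniformly over regular pairs.

It remains to show that $\E Y_1=o(1)$ for most pairs. By the concentration just proved, it is enough to show $Y_1=o_P(1)$ when $x=\gamma/|\gamma|$ and $y=\gamma'/|\gamma'|$ are also random.

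Put $\theta^0_{ij}=(\xi_i\gamma_j+\gamma'_i\eta_j)/\sqrt n$. This variable has characteristic function $(1+t^2/n)^{-1}$, and hence density $\frac{\sqrt n}2e^{-\sqrt n|t|}$. Integrating by parts twice, and using $r(0)=0$, gives $\E r''(\theta^0_{ij})=n\,\E r(\theta^0_{ij})$. In other words, $\E\psi(\theta^0_{ij})=0$ exactly. Also $\E|\psi(\theta_{ij}^0)|^2=o(n^{-3})$, and terms that share neither a row nor a column are independent. So $\E|\sum\psi(\theta^0_{ij})|^2=o(1)$. Finally, by Cauchy--Schwarz,
$$\Big|Y_1-\sum\psi(\theta_{ij}^0)\Big|\le o(1)\,|\Theta-\Theta^0|\,\Big(1+\sum\theta_{ij}^4+\sum(\theta_{ij}^0)^4\Big)^{1/2}.$$
The last two factors are $O_P(1)$, because $|\gamma|/\sqrt n$ and $|\gamma'|/\sqrt n$ are $1+O_P(n^{-1/2})$.
\end{proof}

We can now evaluate the density. Define
\begin{align*}
q(w)&=\mu^2\Big(w^2+\beta w+\frac5{12}\beta^2\Big)-\frac{\mu^4}2(w+\beta)^2\\
&=\frac{2(\pi-1)}{\pi^2}\Big(w+\frac{(\pi-2)\beta}{2(\pi-1)}\Big)^2+\frac{(2\pi-5)\beta^2}{6\pi(\pi-1)}.
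\end{align*}

\begin{thm}\label{local}
Uniformly for $(x,y)\in\cG$, $|w|\le R$ and $\delta\in\{0,1/n\}$,
$$h_\delta(x,y,w/n)=(n-1)!\,(2\pi)^{1/2-n}\big(e^{-q(w)}+o(1)\big).$$
\end{thm}

\begin{proof}
By Lemma \ref{far} we may restrict (\ref{fourier}) to $\Omega$. Fix $\Theta\in\Omega$, and use the complex weight $e^{\ii\langle B,\Theta\rangle}/\prod\phi(\theta_{ij})$. Under it the entries of $B-vJ+\delta'G'$ are still independent, with means $m_{ij}$ and variances $s_{ij}$ given by
\begin{align*}
m_{ij}&=-\ii(\log\phi)'(\theta_{ij})-v=\ii\theta_{ij}+O(\theta_{ij}^2+1/n),\\
s_{ij}&=-(\log\phi)''(\theta_{ij})+\delta'^2=1+\ii\beta\theta_{ij}-r''(\theta_{ij})+\delta'^2.
\end{align*}
Subtracting $\ii\Theta$ from these entries does not change the bordered determinant. Let $M$ be the matrix $(m_{ij}-\ii\theta_{ij})$ bordered by $y$ and $x^T$, so that $|M|^2\le C(1+Z)$. Expand the determinant in the centered entries. A product of two different monomials has mean zero, and therefore
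$$\frac{\Psi(\Theta)}{\prod\phi(\theta_{ij})}=\sum_{k=1}^n\ \sum_{|I|=|K|=k}\det(M_{IK})^2\per(s_{I^cK^c}),$$
where $M_{IK}$ keeps the rows $I$, the columns $K$ and the border.

Let $\Pi_\sigma=\prod_ls_{l\sigma(l)}$. Replacing the pairs $(i,\sigma(i))$ and $(\sigma^{-1}(j),j)$ by $(\sigma^{-1}(j),\sigma(i))$, or deleting $(i,j)$ if $\sigma(i)=j$, turns $\sigma$ into a uniform matching that avoids row $i$ and column $j$. This changes the product by a factor $1+O(\rho)$. The terms with $k=1$ have coefficients $y_i^2x_j^2$, so they sum to $(n-1)!\,\E_\sigma[\Pi_\sigma(1+O(\rho))]$.

Iterating the replacement gives $|\per(s_{I^cK^c})|\le2^k(n-k)!\,\E_\sigma|\Pi_\sigma|$. By Cauchy--Binet, the squared moduli of the minors of $M$ of order $k+1$ sum to at most $|M|^{2k+2}/(k+1)!$. Also $(n-k)!\le(C/n)^{k-1}(n-1)!$. So the terms with $k\ge2$ total at most
$$(n-1)!\;\E_\sigma|\Pi_\sigma|\cdot\frac Cn|M|^6e^{C|M|^2/n},$$
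and the last factor tends to zero in $L^2$ by (\ref{expmom}).

Next, $\log s_{ij}=\ii\beta\theta_{ij}-r''(\theta_{ij})+(\beta^2/2+o(1))\theta_{ij}^2+O(n^{-2})$. Hence on $\Omega$
\begin{multline*}
\Pi_\sigma\,e^{-\ii v\langle J,\Theta\rangle-\epsilon^2|\Theta|^2/2}\prod\phi(\theta_{ij})\\
=\exp\Big(-\tfrac12|\Theta|^2-\ii L+Y+\big(\tfrac{\beta^2}2+o(1)\big)V+o(1)\Big),
\end{multline*}
where
$$V=\sum_l\theta_{l\sigma(l)}^2,\qquad L=\frac\beta6\sum_{ij}\theta_{ij}^3-\beta\sum_l\theta_{l\sigma(l)}+v\sum_{ij}\theta_{ij}.$$
By (\ref{perm}) and (\ref{expmom}), $V=|\Theta|^2/n+o_P(1)=2+o_P(1)$, and $\E[1_\Omega e^{\kappa V}]=O(1)$ for each fixed $\kappa$. Together with Lemma \ref{cancel} this gives uniform integrability, and so
\begin{equation}\label{almost}
h_\delta=(n-1)!\,(2\pi)^{1/2-n}\big(e^{\beta^2}\,\E e^{-\ii L}+o(1)\big).
\end{equation}

It remains to find the limit law of $L$. Put $\eta'=\eta-\zeta x$ and $H(t)=t^3-3t$, and expand the cube of $\theta_{ij}=\xi_ix_j+y_i\eta'_j$. By (R1) and Chebyshev's inequality,
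\begin{gather*}
\textstyle\sum y_i\xi_i^2=p_1(y)+O_P(1),\qquad\sum x_j\eta_j'^2=p_1(x)+O_P(1),\\
\textstyle\sum\eta_j'^3=\sum H(\eta_j)+3\sum\eta_j'+O_P(1),
\end{gather*}
while $\sum y_i^2\xi_i$ and $\sum x_j^2\eta'_j$ are $O_P(n^{-1/2})$. It follows that
$$L=\frac\beta6\Big(p_3(x)\sum_iH(\xi_i)+p_3(y)\sum_jH(\eta_j)\Big)+\langle A,\Theta\rangle+o_P(1),$$
where $A_{ij}=\frac\beta2(x_j^2+y_i^2)-\beta\,1[j=\sigma(i)]+v$.

Given $\sigma$, the main part is a sum of independent polynomials in the $\xi_i$ and the $\eta_j$, with coefficients $\tO(n^{-1/2})$. Lyapunov's central limit theorem applies, and the variance is
$$\tfrac43\mu^2\beta^2+|Ax|^2+|A^Ty|^2-(y^TAx)^2+o(1).$$
By (R1), $\sqrt n(Ax)_i=\mu(w+\beta)+\frac{\beta\mu}2ny_i^2-\beta\sqrt n\,x_{\sigma(i)}+o(1)$. By (\ref{perm}), $\sum y_ix_{\sigma(i)}\to\mu^2$ and $\sqrt n\sum y_i^2x_{\sigma(i)}\to\mu$ in probability. Therefore, up to $o_P(1)$,
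$$|Ax|^2=\mu^2(w+\beta/2)^2+\beta^2(1-\mu^2/2),\qquad y^TAx=\mu^2(w+\beta),$$
and $|A^Ty|^2$ has the same limit as $|Ax|^2$. The variance is thus $2q(w)+2\beta^2+o_P(1)$, and (\ref{almost}) gives the theorem.
\end{proof}

\section{Diversity}
We now remove the Gaussian noise and feed the density into the identity of Section 3. For $0\le\epsilon'\le\epsilon$ let $B'=B+\epsilon'G$, and compute $\Delta(B')$ with respect to the law of the entries of $B'$. Say that $\tilde B=N+(w/n)J$ is {\em good} if $\tilde B\in\cM$, $(x,y)\in\cG$, $|w|\le R$ and $\lambda_{n-1}(N)\ge1/n$.

\begin{lem}\label{stable}
There is a function $\Lambda(x,y,w)$, depending on $n$, with the following two properties.

\smallskip\noindent (1) If $\tilde B$ is good and $|G|\le n^2$, then $B'\in\cM$, the solutions of (\ref{rest}) for $B'$ and $\tilde B$ differ by $O(n^{-14})$, and $2n\Delta(B')=\Lambda(x,y,w)+o(1)$, uniformly in $\epsilon'$.

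\smallskip\noindent (2) For fixed $w$ and independent uniform $x,y\in S_+$, the law of $\Lambda$ tends to the centered normal law of variance $\tau(w)^2$, where
\begin{equation}\label{square}
\tau(w)^2/2=q(w)-\mu^4(w+\beta/3)^2.
\end{equation}
\end{lem}

\begin{proof}
Suppose $\tilde Bz+t\one=b$ and $\langle\one,z\rangle=b_0$, with $|b|,|b_0|\le1$. Then $Nz=b-(t+vb_0)\one$, and multiplying by $y^T$ gives $|t+vb_0|\le1$. So the component of $z$ orthogonal to $x$ is $O(n^{3/2})$, and the equation $\langle\one,z\rangle=b_0$ gives $|z|=O(n^2)$. Thus the inverse of $\tilde B$ bordered by ones has operator norm $O(n^2)$. Since $|B'-\tilde B|\le n^{-18}$, this inverse changes by $O(n^{-14})$ on passing to $B'$. All $\bar x_j$ and $\bar y_i$ are at least $n^{-5/2}$, so $B'\in\cM$.

Let $S=\langle a,x\rangle+\epsilon g$, where $a$ consists of fresh copies of $X$ and $g$ is standard normal. For $u=O(n^{-1/2})$ we use the inversion formula
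$$\Pr[S\le u]=\frac12-\frac1\pi\int_0^\infty\operatorname{Im}\Big(e^{-\ii tu-\epsilon^2t^2/2}\prod_j\phi(tx_j)\Big)\frac{dt}t.$$
The range $n^{0.1}\le t\le n^{22}$ is negligible by (R2), and the range beyond it by the Gaussian factor. For $t\le n^{0.1}$, the expression in parentheses has modulus $e^{-t^2/2}(1+o(t^3/\sqrt n)+O(\epsilon^2t^2))$. Its argument is $-tu-\beta p_3(x)t^3/6+\sum_j\operatorname{Im}r(tx_j)$, which is $O((t+t^3)/\sqrt n)$. Linearizing the sine gives
\begin{equation}\label{edge}
\Pr[S\le u]=\frac12+\frac\mu2\Big(u+\frac\beta6p_3(x)\Big)-\sum_j\omega(x_j)+o(1/n),
\end{equation}
where $\omega(z)=\frac1\pi\int_0^{n^{0.1}}e^{-t^2/2}\operatorname{Im}r(tz)\,dt/t$.

The quantity $F_x$ for $B'$ is the probability that a certain random variable is nonpositive. After multiplication by $p_1(x)$, that variable is within $O(n^{-13})$ of $S-vp_1(x)$ in $L^2$. By Chebyshev's inequality and (\ref{edge}) at $u=vp_1(x)\pm n^{-2}$, the value of $F_x$ is given by (\ref{edge}) with $u=vp_1(x)$. The same holds for $F_y$. This proves (1), with
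$$\Lambda=\mu w\big(p_1(x)-p_1(y)\big)+\frac{\mu\beta n}6\big(p_3(x)-p_3(y)\big)-2n\sum_j\big(\omega(x_j)-\omega(y_j)\big).$$

For (2), note that $|\omega'(z)|\le o(1)z^2$. Apply the Poincar\'e inequality to $\sum\omega(|x_j|)$ on the whole sphere. Its variance is $o(n^{-2})$, so the last term of $\Lambda$ is $o_P(1)$. For the other terms write $x=\gamma/|\gamma|$ and $y=\gamma'/|\gamma'|$. The central limit theorem and the delta method give a normal limit with
\begin{align*}
\frac{\tau^2}2&=\mu^2\Var\Big[w\big(\gamma_1-\tfrac\mu2\gamma_1^2\big)+\tfrac\beta6\big(\gamma_1^3-3\mu\gamma_1^2\big)\Big]\\
&=\mu^2\Big[w^2\big(1-\tfrac32\mu^2\big)+\tfrac{\beta w}3(3-5\mu^2)+\tfrac{\beta^2}{36}(15-22\mu^2)\Big].
\end{align*}
Here we used that the first six moments of $\gamma_1$ are $\mu,1,2\mu,3,8\mu,15$. Subtracting this from $q(w)$ leaves $\mu^4(w+\beta/3)^2$.
\end{proof}

For an integer $j\ge0$ and an open set $\mathcal I\subseteq\R$, define
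$$t_j(\mathcal I)=\frac4{\pi^{3/2}}\int_{\mathcal I}e^{-q(w)}\frac{(\tau(w)^2/2)^j}{j!}\,dw.$$

\begin{lem}\label{lower}
For fixed $j$ and $\mathcal I$, uniformly in $0\le\epsilon'\le n^{-20}$,
$$\binom{2n}n\,\E\Big[1[B'\in\cM,\ nv(B')\in\mathcal I]\,\frac{(2n\Delta(B'))^{2j}}{(2j)!}\Big]\ge t_j(\mathcal I)-o(1).$$
\end{lem}

\begin{proof}
The area of $S_+$ is $2^{1-n}\pi^{n/2}/\Gamma(n/2)$, and $p_1(x)p_1(y)\sim2n/\pi$ on $\cG$. By Stirling's formula,
$$\frac1n\cdot\frac{2n}\pi\,(n-1)!\,(2\pi)^{1/2-n}\Big(\frac{2^{1-n}\pi^{n/2}}{\Gamma(n/2)}\Big)^2\sim\frac4\pi\sqrt n\,4^{-n}\sim\frac4{\pi^{3/2}}\binom{2n}n^{-1}.$$
Combine this with Lemma \ref{kr}, inequality (\ref{sing}) and Theorem \ref{local}. On the event that $\tilde B$ is good, the triple $(x,y,w)$ has density
\begin{equation}\label{dens}
\binom{2n}n^{-1}\Big(\frac4{\pi^{3/2}}e^{-q(w)}+o(1)\Big)\qquad\text{on }\cG\times[-R,R],
\end{equation}
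with respect to uniform probability on $S_+\times S_+$ and Lebesgue measure in $w$.

Restrict $w$ to a compact subset of $\mathcal I$, choose $R$ accordingly, and truncate $(2n\Delta)^{2j}$ at a constant level. The event $|G|>n^2$ has probability at most $e^{-n^2}$ and can be discarded. Lemma \ref{stable} and (\ref{dens}) then bound the truncated expectation from below by its Gaussian limit. Let the truncation level and the compact set grow, and recall that the $2j$th moment of the normal law is $(2j)!\,(\tau^2/2)^j/j!$.
\end{proof}

This brings us to the main theorem. Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{main}
Let $X$ have mean $0$, variance $1$ and finite third moment $\beta$. Then
$$Q_n\sim2\exp\Big(-\frac{(2\pi-5)\beta^2}{6\pi(\pi-1)}\Big)\sqrt{\frac{2\pi n}{\pi-1}}\;4^{-n},\qquad P_n\sim\Phi\Big(-\frac{(\pi-2)\beta}{\pi\sqrt{\pi-1}}\Big)\,Q_n.$$
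Conditioned on $B\in\cM$, the law of $nv$ tends to the normal law with mean $-\frac{(\pi-2)\beta}{2(\pi-1)}$ and variance $\frac{\pi^2}{4(\pi-1)}$.
\end{thm}

\begin{proof}
Write $t_j=t_j(\R)$. By (\ref{square}),
$$\sum_{j\ge0}t_j=\frac4{\pi^{3/2}}\int_\R e^{-\mu^4(w+\beta/3)^2}dw=2.$$
Lemma \ref{lower} with $j=0$ and $\epsilon'=0$ gives $\liminf\binom{2n}nQ_n\ge t_0$.

For the reverse inequality fix $m$, take $0<\epsilon'\le n^{-20}$, and apply Lemma \ref{sumrule} to the entries of $B'$, which have a density. The coefficient of the term $k=n-j$ is at least $\binom{2k}k(2k)^{2j}/(2j)!$. By Lemma \ref{lower} in dimension $k$, this term is at least $t_j-o(1)$ for $1\le j\le m$. Hence, uniformly in $\epsilon'$,
$$\binom{2n}n\Pr[B'\in\cM]\le2-\sum_{j=1}^mt_j+o(1).$$
Let $\epsilon'\to0$ with $n$ fixed. Since $\cM$ is open, the same bound holds for $B$. Letting $n\to\infty$ and then $m\to\infty$ gives $\limsup\binom{2n}nQ_n\le t_0$. Evaluating the Gaussian integral $t_0$ yields the formula for $Q_n$.

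Lemma \ref{lower} now shows that $\liminf\Pr[nv\in\mathcal I\mid B\in\cM]\ge t_0(\mathcal I)/t_0$ for every open $\mathcal I$. This is weak convergence to the law with density proportional to $e^{-q}$. The limit has no atom at zero, so the formula for $P_n$ follows.
\end{proof}

Scaling $X$ by a positive constant changes neither $P_n$ nor $Q_n$, and shifting it does not change $Q_n$. So the theorem determines $Q_n$ for every nondegenerate law with a finite third moment. Setting $\beta=0$ answers the question of \cite{clpv}.

\begin{cor}\label{sym}
For every nondegenerate symmetric law with a finite third moment,
$$P_n\sim\sqrt{\frac{2\pi n}{\pi-1}}\;4^{-n}.$$
\end{cor}

This is about $0.966$ times the bound of Theorem \ref{upper}. In particular, the Cauchy law shows that some moment hypothesis is needed for the constant.

\begin{cor}\label{count}
For such a law, the expected number of $k\times k$ equilibria in an $m\times n$ landscape is $(1+o(1))\binom mk\binom nk\sqrt{2\pi k/(\pi-1)}\,4^{-k}$ as $k\to\infty$, uniformly in $m,n\ge k$. The expected total number of equilibria in an $n\times n$ landscape is
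$$(1+o(1))\,\frac{\sqrt3}{2\sqrt{\pi-1}}\Big(\frac94\Big)^n,$$
and all but a vanishing fraction of this comes from $k=(1/3+o(1))n$.
\end{cor}

\begin{proof}
The first claim is linearity of expectation. For the second, write $\binom nk^24^{-k}=(9/4)^nb_k^2$, where $b_k$ is the binomial distribution with parameters $n$ and $1/3$. By the de Moivre--Laplace theorem $\sum b_k^2\sim3/(2\sqrt{2\pi n})$. The terms with $|k-n/3|>n^{2/3}$ are negligible, since $4^kP_k=O(\sqrt k)$ by Theorem \ref{upper}.
\end{proof}

\section{Discussion and Open Problems}
The two systems $Bx=\one$ and $B^Ty=\one$ help each other, as \cite{clpv} showed. We now know by how much: for symmetric entries with a third moment, the gain over $4^{-n}$ is an explicit constant times $\sqrt n$.

The bound of \cite{clpv} also holds for independent entries with different laws, and in that generality it cannot be improved. Take $B_{ij}=t^{i+j}U_{ij}$, with the $U_{ij}$ iid and uniform on $[-1,1]$. As $t\to0$, the row and column sums of $B^{-1}$ take the signs of the $2n-1$ entries in the last column and last row of $U^{-1}$. Sign flips make these signs uniformly distributed, so the probability tends to exactly $2^{-(2n-1)}$. The factor $\sqrt n$ therefore requires some homogeneity among the entries.

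Our results count equilibria, and say nothing about whether a population reaches them. Indeed, Mehta, Panageas and Piliouras \cite{mpp} proved that in a generic two-gene landscape the dynamics converges to a pure equilibrium from almost every initial state.

Several questions remain. Without a third moment we have proved only the upper bound of Theorem \ref{upper}. Does Corollary \ref{sym} hold for all symmetric laws of finite variance? Can a continuous symmetric law with very heavy tails have $P_n=o(\sqrt n\,4^{-n})$? Finally, the case of three or more genes, raised in \cite{clpv}, is still open. Our identity rests on the uniqueness of the solution of a two-person zero-sum game, and we do not know what should replace it.

\end{document}
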